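\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6.5in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\nv}{\nabla_\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf 1}

\title{Representation of compatible controlled families\\ and sharp functional Taylor estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

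\begin{document}
\maketitle

\begin{abstract}
We characterize the families of controlled paths which are generated by
non-anticipative functionals. Ananova and Cont identified the coefficients
of a compatible family with vertical derivatives, assuming strong left
continuity on c\`adl\`ag paths. We show that for $\gamma$-H\"older controls
with $\gamma\le\frac12$ such a representation exists without any continuity
assumption, and that this is false for $\gamma>\frac12$.

Our main result is a representation theorem of Whitney type. A uniformly
continuous compatible family, given only on continuous paths, consists of
the vertical derivatives of a functional on c\`adl\`ag paths, and these
derivatives have the same modulus of continuity as the family. This gives a
necessary and sufficient condition.

For Lipschitz families we determine the optimal power of the H\"older size
of the control in the remainder of order $n$. For every $\gamma\in(0,1)$ it is
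\[
q_n=\min_{0\le k\le n}\bigl\{(1-\gamma)^{-k}+n-k\bigr\},
\]
up to a logarithmic factor for countably many $\gamma$. As a consequence,
functionals with $p$ Lipschitz vertical derivatives have rough integrals if
$\gamma>(1-\gamma)^{p+1}$, and need not have them if $\gamma<(1-\gamma)^{p+1}$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A path controlled by a signal $X$ \cite{Gu,FH} comes with coefficients which
expand its increments in powers of the increments of $X$. A regular
non-anticipative functional comes with vertical derivatives \cite{Du,CF}.
Ananova and Cont \cite{AC26} proposed to regard these as a single structure,
and proved a result in each direction. To describe them, write
$\rho=\|X\|_{\gamma;[s,t]}|t-s|^\gamma$.

In the direct sense, suppose that $F,\nv F,\dots,\nv^pF$ are Lipschitz in time
and in the supremum norm. Then the Taylor expansion of $\nv^{p-n}F$ to order
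$n$ along $X$ has a remainder $O(|t-s|+\rho^q)$ with
\begin{equation}\label{eq:oldq}
q=\frac{n+\gamma}{n(1-\gamma)+\gamma}
\end{equation}
\cite[Proposition 3.2]{AC26}. Their main theorem is a converse
\cite[Theorem 4.1]{AC26}. If functionals $G_0,\dots,G_p$ satisfy such expansions
along all H\"older controls with remainder $O(|t-s|)+o(\rho)$, and if they are
\emph{strongly left-continuous} on c\`adl\`ag paths, then $G_j=\nv^jG_0$ at
continuous paths and their vertical perturbations.

These two results concern different classes of functionals. Strong left
continuity does not follow from the Lipschitz assumptions: it fails for the
running maximum. It is also an assumption about discontinuous paths, whereas
the expansions only involve continuous ones. One would like to start from a
family defined on continuous paths alone, as in \cite{ETZ}, and to know exactly
when it comes from a regular functional. The purpose of this paper is to answer
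this question.

An exact correspondence also requires the correct remainder, and several
estimates are known. The first-order estimate with $q=1+\gamma$ is due to
Ananova and Cont \cite{AC17}. Ananova \cite{An} used it to define rough
integrals for $\gamma>\sqrt2-1$. Under assumptions involving horizontal
derivatives, Bielert \cite{Bi} obtained $q=1+n\gamma$ at order $n$ and left
open whether the loss with respect to the classical value $n+1$ can be avoided
(see \cite[Remark 3.8]{AC26}). With two vertical derivatives, \cite{AC26} gives
rough integrals for $\gamma>2/5$ and the classical first-order remainder for
$\gamma>\sqrt2-1$. Gao and Li \cite{GL} recently obtained that remainder in the
whole step-two range, in the variation setting, assuming also Lipschitz
horizontal derivatives. We are not aware of any earlier lower bound.

\subsection{Overview}

Let $G=(G_0,\dots,G_p)$ be defined on continuous stopped paths and satisfy the
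expansions assumed in \cite[Theorem 4.1]{AC26}. We call such a family
$\gamma$-compatible. Our representation theorem (Theorem~\ref{thm:rep}) has two
main assertions.

First, if $\gamma\le\frac12$, no continuity, boundedness or measurability is
needed. The coefficients are symmetric, they are given by an explicit formula
in terms of $G_0$, and they are the vertical derivatives of an extension of
$G_0$. For $\gamma>\frac12$ this is false in general
(Proposition~\ref{prop:young}), but ordinary left continuity restores it.

Second, if $G$ has a modulus of continuity $\varpi$ on bounded sets, there is a
functional $F$ on \emph{all} c\`adl\`ag paths such that
\[
G_j=\nv^jF\quad\text{on continuous paths},\qquad j=0,\dots,p,
\]
and such that every $\nv^jF$ has modulus $\varpi$. This is a non-anticipative
analogue of Whitney's extension theorem \cite{Wh}. In particular, the Lipschitz
compatible families are exactly the restrictions of the Lipschitz hierarchies of
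vertical derivatives (Corollary~\ref{cor:equiv}).

For this class we replace \eqref{eq:oldq} by
\begin{equation}\label{eq:q}
q_n=\min_{0\le k\le n}\bigl\{(1-\gamma)^{-k}+n-k\bigr\}
\end{equation}
(Theorem~\ref{thm:taylor}), and show that no larger exponent is possible
(Proposition~\ref{prop:optimal}). For $\gamma<\frac12$ and $n\ge1$ we have
$q_n<n+1$, so some loss is unavoidable. The counterexamples have zero horizontal
derivatives. The threshold for rough integration with $p$ vertical derivatives
is the root of $\gamma=(1-\gamma)^{p+1}$, which is about $0.382$, $0.318$ and
$0.276$ for $p=1,2,3$. Thus the number of derivatives needed is asymptotic to
$\gamma^{-1}\log(1/\gamma)$. At the threshold values themselves our estimate
carries a logarithm, and we do not decide whether it is necessary.

We use several ideas from earlier work. Approximating the control and then
optimizing the mesh comes from \cite{AC17}, and testing a compatible family on
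short ramps comes from \cite{AC26}. Lacunary series which defeat integration at
H\"older exponent $\frac12$ go back to Young \cite{Yo}. The extension is built on
the play operator of hysteresis theory \cite{KP}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation and defines compatible families.
Section~\ref{sec:direct} proves the Taylor estimate and its optimality, and
derives the consequences for rough integration. Section~\ref{sec:converse}
contains the representation theorem, whose proof does not use
Section~\ref{sec:direct}. Section~\ref{sec:discussion} discusses the remaining
questions.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Stopped paths and vertical derivatives}

Fix $p\ge1$ and a finite-dimensional normed space $E$. We give $\R^d$ the maximum
norm, and $E_j=\operatorname{Lin}((\R^d)^{\otimes j},E)$ the norm of multilinear
maps. The notation $A[h^{\otimes j}]$ means that $h$ is inserted in the last $j$
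variables of $A$. For a path $X$ we write $X_t=X(\cdot\wedge t)$ and
$X_{s,t}=X(t)-X(s)$.

Let $\Lambda$ be the space of stopped c\`adl\`ag paths $(t,X_t)$, $0\le t\le T$,
with the metric
\[
d_\infty\bigl((t,X_t),(s,Y_s)\bigr)=|t-s|+\|X_t-Y_s\|_\infty ,
\]
and let $W\subset\Lambda$ consist of the continuous ones. The subsets on which
$\|X_t\|_\infty\le L$ are denoted by $\Lambda(L)$ and $W(L)$. A non-anticipative
functional is a map on $\Lambda$ or $W$, and we write $F(t,X)$ for $F(t,X_t)$.
The vertical derivative $\nv^jF(t,X)$ is the $j$th Fr\'echet derivative at $0$ of
\[
e\longmapsto F(t,X_t+e\one_{[t,T]}).
\]
It is a symmetric element of $E_j$. As in \cite[Theorem 4.1]{AC26}, time $0$ plays
a special role, because a perturbation there moves the initial point. We only
take vertical derivatives at times $t>0$.

\subsection{Regularity classes}

A functional $G$ is \emph{left-continuous} if $G(t_n,X^n)\to G(t,X)$ whenever
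$t_n<t$ and $(t_n,X^n)\to(t,X)$ for $d_\infty$. Strong left continuity, in the
sense of \cite{AC26}, requires the same for $t_n\le t$, $t_n\to t$, and all
bounded sequences which converge pointwise on $[0,t]$ and uniformly on each
$[0,t']$ with $t'<t$.

A \emph{modulus} is a continuous concave function $\varpi$ on $[0,\infty)$ with
$\varpi(0)=0$ and $\varpi(r)\ge r$. It is increasing, and $\varpi(r)/r$ is
non-increasing. A functional $G$ \emph{has modulus $\varpi$} if for each $L$
there is $C_L$ such that
\[
|G(a)-G(b)|\le C_L\,\varpi(d_\infty(a,b))
\]
for all $a,b$ in $\Lambda(L)$ at which $G$ is defined. Finitely many functionals
which are uniformly continuous on each $W(L)$ always have a common modulus.

\begin{definition}\label{def:class}
The class $\mathcal C^{p,\varpi}$ consists of the functionals $F$ on
$\Lambda\cap\{t>0\}$ which are $p$ times vertically differentiable, such that
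$F,\nv F,\dots,\nv^pF$ have modulus $\varpi$ and
\[
|\nv^jF(t+h,X_t)-\nv^jF(t,X_t)|\le C_Lh,\qquad j<p,\quad (t,X)\in\Lambda(L).
\]
For $\varpi(r)=r$ we write $\Lip^p$. The \emph{trace} of $F$ is the family
$(\nv^jF)_{0\le j\le p}$ restricted to $W$, extended to $t=0$ by continuity.
\end{definition}

The functionals of \cite[Proposition 3.2]{AC26} belong to $\Lip^p$, with
constants independent of $L$.

\subsection{Compatible families}

A \emph{family} $G$ is a collection of maps $G_j:W\to E_j$, $0\le j\le p$. Its
remainders along a path $Y$ are
\[
R^\ell_{s,t}(Y)=G_\ell(t,Y)-\sum_{j=0}^{p-\ell}\frac1{j!}\,
G_{\ell+j}(s,Y)[Y_{s,t}^{\otimes j}],\qquad 0\le\ell\le p .
\]
If the $G_j$ are symmetric, the binomial formula gives, for $s\le u\le t$,
\begin{equation}\label{eq:chen}
R^\ell_{s,t}-R^\ell_{s,u}-R^\ell_{u,t}
=\sum_{j=1}^{p-\ell}\frac1{j!}\,R^{\ell+j}_{s,u}[Y_{u,t}^{\otimes j}] .
\end{equation}
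For $\gamma\in(0,1]$ put $\rho_{s,t}(Y)=\|Y\|_{\gamma;[s,t]}(t-s)^\gamma$, where
$\|\cdot\|_{\gamma;[s,t]}$ is the H\"older seminorm.

\begin{definition}\label{def:compatible}
A family is \emph{$\gamma$-compatible} if for every $L$ there are a constant $C$
and a non-decreasing function $\omega:[0,1]\to[0,\infty)$, with $\omega(r)=o(r)$
at $0$, such that
\begin{equation}\label{eq:compatible}
|R^\ell_{s,t}(Y)|\le C(t-s)+\omega(\rho_{s,t}(Y))
\end{equation}
whenever $\ell<p$, $(t,Y)\in W(L)$, $s<t$ and $\rho_{s,t}(Y)\le1$.
\end{definition}

For $\gamma<1$ this is the expansion assumed in \cite[Theorem 4.1]{AC26}, except
that $\omega$ may depend on $L$. Since $\rho_{s,t}(Y)$ increases with $\gamma$,
the condition becomes weaker as $\gamma$ increases. The weakest version,
$\gamma=1$, only involves Lipschitz controls.

\begin{lemma}[Integral form]\label{lem:integral}
Let $(t,Y)\in W(L)$ be Lipschitz on $[s,t]$, and consider the inequalities
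\begin{equation}\label{eq:integral}
\Bigl|G_\ell(t,Y)-G_\ell(s,Y)-\int_s^tG_{\ell+1}(u,Y)[dY(u)]\Bigr|\le C_L(t-s),
\qquad\ell<p .
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item They hold if $G$ is $1$-compatible and the maps $u\mapsto G_j(u,Y)$ are
continuous on $[s,t]$.
\item They hold if $G$ is the trace of some $F\in\mathcal C^{p,\varpi}$. Such a
trace is $1$-compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Sum \eqref{eq:compatible} over a partition of $[s,t]$. On a cell $[u,v]$ we
have $\rho_{u,v}(Y)=O(v-u)$. Hence the contributions of $\omega$ and of the terms
of order at least two tend to $0$ with the mesh. The terms of order one converge
to the integral.

(b) We use the usual step approximation \cite{CF}. By continuity we may take
$s>0$. Replace $Y$ on $[s,t]$ by the c\`adl\`ag step path which agrees with it at
the points of a partition. The increment of $\nv^\ell F$ is then a sum of
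horizontal and vertical increments. The horizontal ones add up to at most
$C_L(t-s)$. The vertical increment across a jump $Y_{u,v}$ equals
$G_{\ell+1}(u,Y)[Y_{u,v}]+o(1)|Y_{u,v}|$, uniformly as the mesh tends to $0$,
because $\nv^{\ell+1}F$ has modulus $\varpi$. This gives \eqref{eq:integral}.
With $\delta=t-s$ and $\rho=\rho_{s,t}(Y)\le1$ for $\gamma=1$, it follows that
\[
|R^\ell_{s,t}|\le C\bigl(\delta+\rho\,\varpi(\delta+\rho)+\rho^2\bigr)
\le C'\bigl(\delta+\rho\,\varpi(2\rho)\bigr).\qedhere
\]
\end{proof}

\section{Sharp expansions for regular functionals}\label{sec:direct}

In this section $\gamma\in(0,1)$, and $R^\ell$ denotes the remainders of the trace
of $F$. Let $m\ge0$ be the least integer such that $(1-\gamma)^{m+1}\le\gamma$.
We call $\gamma$ \emph{critical} if equality holds. The sequence
$(1-\gamma)^{-k}-k$ decreases until $k=m$ and does not decrease afterwards. Hence
\eqref{eq:q} reads
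\begin{equation}\label{eq:q2}
q_n=(1-\gamma)^{-n}\quad(n\le m),\qquad q_n=q_m+n-m\quad(n\ge m).
\end{equation}
We shall use the following consequences. We have $q_n<q_{n+1}\le q_n+1$ for all
$n$, and $\gamma q_n<1$ for $n\le m$. Moreover $\gamma(q_n+1)-1$ has the same sign
as $\gamma-(1-\gamma)^{n+1}$.

\subsection{The functional Taylor estimate}

\begin{theorem}[Taylor estimate]\label{thm:taylor}
Let $F\in\Lip^p$, $0\le\ell\le p$ and $n=p-\ell$. If $(t,X)\in W(L)$, $s<t$ and
$\rho=\rho_{s,t}(X)\le1$, then
\begin{equation}\label{eq:sharp}
|R^\ell_{s,t}(X)|\le C\bigl(t-s+\rho^{q_n}\bigr),
\end{equation}
except that $\rho^{q_n}$ is replaced by $\rho^{q_n}\log(e/\rho)$ when $\gamma$ is
critical and $n>m$. The constant depends only on $p$, $\gamma$ and the Lipschitz
constants of $F,\dots,\nv^pF$ on $\Lambda(L)$.
\end{theorem}

\begin{proof}
Write $R^{(n)}=R^{p-n}$, and let $(A_n)$ be the assertion for $R^{(n)}$, for all
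paths and intervals. The Lipschitz continuity of $\nv^pF$ gives $(A_0)$. The case
$\rho=0$ follows from Lipschitz continuity in time. Fix $X,s,t$ with
$0<\rho\le1$, and put $\delta=t-s$ and $r_k=\rho2^{-k\gamma}$.

\emph{Step 1: a dyadic inequality.}
Let $K\ge0$ be an integer and $\eta=r_K$. Let $Y$ agree with $X$ on $[0,s]$ and
interpolate $X$ affinely on the $2^K$ dyadic subintervals of $[s,t]$. Then
$\|Y\|_{\gamma;[s,t]}\le\|X\|_{\gamma;[s,t]}$. Indeed, the function
$|Y_{u,v}|-\|X\|_{\gamma;[s,t]}(v-u)^\gamma$ of $u\le v$ is convex on each cell of
the grid and is non-positive at the vertices. Only the term $\nv^{p-n}F(t,\cdot)$
differs in the remainders of $X$ and $Y$ over $[s,t]$, so
\begin{equation}\label{eq:approx}
|R^{(n)}_{s,t}(X)-R^{(n)}_{s,t}(Y)|\le C\eta .
\end{equation}

Let $S_n(k)$ be the maximum of $|R^{(n)}_{u,v}(Y)|$ over the dyadic subintervals of
length $2^{-k}\delta$. On these, $\rho_{u,v}(Y)\le r_k$. As $Y$ is Lipschitz on
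$[s,t]$, \eqref{eq:integral} gives $\limsup_{i}2^iS_{n+1}(i)\le C\delta$. Bisecting
repeatedly and using \eqref{eq:chen}, we obtain
\begin{equation}\label{eq:dyadic}
S_{n+1}(k)\le C2^{-k}\delta+\sum_{i>k}2^{i-k}\sum_{j=0}^nr_i^{\,n+1-j}S_j(i).
\end{equation}

\emph{Step 2: orders up to $m$.}
For $n\le m$ define
\[
\theta_n=\eta^{1-1/(\gamma q_n)},\qquad
\phi_n(r)=\min\{r^{q_n},\theta_nr^{1/\gamma}\},\qquad
\psi_n(r)=\min\{r^{q_n+1-1/\gamma},\theta_nr\},
\]
so that $r\phi_n(r)=r^{1/\gamma}\psi_n(r)$. In both minima the two terms are equal
at $r=\eta^{1/q_n}$. Suppose $n<m$. Then $q_n+1-1/\gamma<0$ and
$\theta_n\eta^{1/q_n}=\theta_{n+1}$. Hence $\psi_n$ has maximum $\theta_{n+1}$ and
decays like a power on either side of it. Therefore
\begin{equation}\label{eq:phi}
\sum_i\psi_n(r_i)\le C\theta_{n+1},\qquad
r\phi_n(r)\le\phi_{n+1}(r)\quad(0<r\le1).
\end{equation}

For $n\le m$ we prove $(A_n)$ together with
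\[
(B_n):\qquad S_n(k)\le C\bigl(2^{-k}\delta+\phi_n(r_k)\bigr)
\quad\text{for all $k$ and $K$.}
\]
The oscillation of $Y$ on an interval of length $2^{-k}\delta$ is at most $r_k$,
and at most $\eta2^{K-k}=\theta_0r_k^{1/\gamma}$. This gives $(B_0)$. Assume
$(B_j)$ for all $j\le n$, where $n\le m$. By \eqref{eq:phi} we have
$r^{n+1-j}\phi_j(r)\le r\phi_n(r)$. Since $2^{i-k}r_i^{1/\gamma}=r_k^{1/\gamma}$,
inequality \eqref{eq:dyadic} becomes
\begin{equation}\label{eq:step}
S_{n+1}(k)\le C2^{-k}\delta+Cr_k^{1/\gamma}\sum_{i>k}\psi_n(r_i).
\end{equation}
If $n<m$, it follows that
\begin{equation}\label{eq:linear}
S_{n+1}(k)\le C\bigl(2^{-k}\delta+\theta_{n+1}r_k^{1/\gamma}\bigr).
\end{equation}
Take $k=0$ and choose $K$ so that $\eta\asymp\rho^{q_{n+1}}$. Then
$\theta_{n+1}\rho^{1/\gamma}\asymp\rho^{q_{n+1}}$, and \eqref{eq:approx} gives
$(A_{n+1})$. Now let $K$ be arbitrary again and apply $(A_{n+1})$ to $Y$ on each
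dyadic interval. Together with \eqref{eq:linear}, this gives $(B_{n+1})$.

\emph{Step 3: higher orders.}
Use \eqref{eq:step} with $n=m$ and $k=0$. If $\gamma$ is not critical, then
$q_m+1>1/\gamma$ and the sum is at most $C\rho^{q_m+1-1/\gamma}$. Letting
$K\to\infty$ gives $(A_{m+1})$. If $\gamma$ is critical, then
$\psi_m(r)=\min\{1,\theta_mr\}$ and the sum is at most $C\log(e/\eta)$. Choosing
$\eta\asymp\rho^{1/\gamma}=\rho^{q_{m+1}}$ gives $(A_{m+1})$, with the logarithm.

Finally let $n>m$, and insert $(A_j)$, $j\le n$, in \eqref{eq:dyadic} with $k=0$.
Since $q_j+n-j\ge q_n$, we obtain
\[
S_{n+1}(0)\le C\delta+C\sum_{i>0}2^ir_i^{\,q_n+1},
\]
with an additional factor $\log(e/r_i)$ in the critical case. As
$\gamma(q_n+1)>1$, the series is bounded by a multiple of its term at $i=0$.
Letting $K\to\infty$ gives $(A_{n+1})$.
\end{proof}

\begin{remark}
For every $n\ge1$ and every $\gamma$, the exponent $q_n$ is strictly larger than
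\eqref{eq:oldq}. Indeed, \eqref{eq:oldq} is smaller than both $(1-\gamma)^{-1}$ and
$n+1$, while $q_n\ge(1-\gamma)^{-1}$ for $\gamma\le\frac12$ and $q_n=n+1$ for
$\gamma\ge\frac12$. For $n\le m$, the exponent $1+n\gamma$ of \cite{Bi} is the
first-order approximation of $q_n=(1-\gamma)^{-n}$.
\end{remark}

\subsection{Optimality of the exponents}

It is enough to give real-valued examples with $d=1$.

\begin{proposition}[Optimality]\label{prop:optimal}
Let $0\le\ell<p$ and $n=p-\ell$. There is $F\in\Lip^p$ such that
$F,\dots,\nv^pF$ are bounded, globally Lipschitz and constant under horizontal
extension, and there are $x\in C^\gamma([0,T])$ and intervals $[s_i,t_i]$ such that
\[
\rho_i:=\rho_{s_i,t_i}(x)\asymp(t_i-s_i)^\gamma\longrightarrow0,\qquad
|R^\ell_{s_i,t_i}(x)|\ge c\,\rho_i^{\,q_n}.
\]
If $x$ is only required to be continuous, and H\"older on each $[s_i,t_i]$, the same
lower bound holds with $\rho_i\to0$ and $t_i-s_i\le e^{-1/\rho_i}$.
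\end{proposition}

Thus $q_n$ cannot be increased in \eqref{eq:sharp}, even when $\gamma q_n\ge1$.
The term $t-s$ is also needed, as $F(t,X)=tX(t)^\ell$ shows.

The idea is as follows. One small oscillation of the control can change $\nv^pF$
by $\eta$. If we make this change, move the control, undo the change and move
back, we alter $\nv^{p-1}F$. Repeating this cycle changes $\nv^{p-1}F$ by $\eta$,
and so on down the hierarchy. The difficulty is to keep $F$ Lipschitz however
many cycles there are.

\begin{proof}
Fix a depth $k\le p$. Constants depend only on $p$ and $\gamma$.

\emph{Step 1: the path.}
For small $\eta>0$ put
\[
\tau_0=\eta^{1/\gamma},\qquad M_j=\lceil\tau_j^{-\gamma}\rceil,\qquad
r_j=1/M_j,\qquad\tau_{j+1}=4M_j\tau_j .
\]
Then $r_j\asymp\tau_j^\gamma\asymp\eta^{(1-\gamma)^j}$ for $j\le p$. Define
polynomials by
\[
P_0(y)=\eta y^p/p!,\qquad
P_{j+1}(y)=M_j\bigl(P_j(y)-P_j(y-r_j)\bigr)=\frac1{r_j}\int_0^{r_j}P_j'(y-z)\,dz .
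\]
Thus $P_j(y)$ is an average of $\eta(y-z)^{p-j}/(p-j)!$ over $z\in[0,j]$.

A \emph{block} of depth $j$ has a base point $a$, a sign $\sigma$ and duration
$\tau_j$. In a block of depth $0$ the path goes from $a$ to $a+\eta$ and back at
constant speed. A block of depth $j+1$ consists of $M_j$ cycles. Each cycle has
four phases of duration $\tau_j$:
\begin{itemize}[nosep]
\item a block of depth $j$ with base $a$ and sign $\sigma$;
\item an affine move to $a+r_j$;
\item a block of depth $j$ with base $a+r_j$ and sign $-\sigma$;
\item an affine move back to $a$.
\end{itemize}
The $\gamma$-H\"older seminorm on a block is at most $C$. This follows by
induction, since an interval shorter than $\tau_j$ meets at most two phases, and
the oscillation of the whole block is at most $C\tau_j^\gamma$.

A \emph{stage} has four phases of duration $\tau_k$: a block of depth $k$ with base
$0$ and sign $+$, an affine move to $-r_k$, an affine move back to $0$, and a block
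of depth $k$ with base $0$ and sign $-$. Take any non-increasing sequence of small
parameters $\eta_i$ for which the stages have total duration at most $T/2$. Let
$x$ run through these stages on consecutive intervals $[s_i,s_{i+1}]$, starting at
$s_1=T/2$, and let $x=0$ at all other times. Every stage begins and ends at $0$,
so $x\in C^\gamma$. If $\eta_1$ is small, then $|x|\le\frac12$.

\emph{Step 2: the functional attached to a block.}
Consider a stage with parameter $\eta$. For a c\`adl\`ag path $X$ put
\[
D(u)=\eta^{-1}\|X_u-x_u\|_\infty,
\]
which is non-decreasing in $u$. Let $c_j=2^{-j-3}$. Let $\chi_j$ be a Lipschitz
function with values in $[0,1]$, equal to $1$ on $[0,c_j]$ and to $0$ on
$[2c_j,\infty)$. Write $\|\cdot\|_{(j)}$ for the $C^j$ norm on $[-1,1]$.

To a block $B$ of depth $j$ on $[\alpha,\beta]$ we attach a smooth function
$\Phi_B(t,X)$ of $y\in\R$ with the following properties.
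\begin{enumerate}[label=(P\arabic*),nosep]
\item $\|\Phi_B\|_{(p)}\le C\eta$, $\|\Phi_B\|_{(p+1)}\le C$, and
$\|\Phi_B(t,X)-\Phi_B(t,X')\|_{(p)}\le C\|X_t-X'_t\|_\infty$.
\item If $t\ge\beta$ and $D(\beta)\le c_j$, then $\Phi_B=\sigma P_j(\cdot-a)$.
\item $\Phi_B$ is a finite sum of terms $\one_{t>u}\,b(X_u)\varphi$, where
$u\in[\alpha,\beta)$, $b$ is scalar, and $\varphi$ is a fixed smooth function which
vanishes near $X(u)$ whenever $b(X_u)\ne0$.
\end{enumerate}

Let $\psi$ be smooth, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on
$[\frac23,\infty)$. For a block of depth $0$ with midpoint $\mu$, set
\[
\Phi_B(y)=\sigma P_0(y-a)\Bigl[\one_{t>\alpha}\,\chi_0(D(\alpha))\,
\psi\bigl(\tfrac{y-a}\eta\bigr)
+\one_{t>\mu}\,\chi_0(D(\mu))\,(1-\psi)\bigl(\tfrac{y-a}\eta\bigr)\Bigr].
\]
The first weight vanishes unless $|X(\alpha)-a|<\eta/4$, and the second vanishes
unless $|X(\mu)-a-\eta|<\eta/4$. This gives (P3), and (P2) is clear. Where $\psi$
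is not locally constant we have $|y-a|\le\eta$, so there the $i$th derivative of
$\Phi_B$ is $O(\eta^{p+1-i})$. Since the weights are $C/\eta$-Lipschitz in $X$,
(P1) follows.

Now let $B$ have depth $j+1$, with cycles $[\alpha_i,\alpha_{i+1}]$. Let $\Psi_i$ be
the sum of the functions attached to the two blocks of cycle $i$, and set
\[
\Phi_B=\sum_{i=1}^{M_j}w_i\Psi_i,\qquad w_i=\chi_{j+1}(D(\alpha_i)).
\]
Property (P3) is inherited. Put
\[
Q=\sigma M_j^{-1}P_{j+1}(\cdot-a),\qquad
\mathcal E_i=\Psi_i-\one_{t\ge\alpha_{i+1}}Q .
\]
By (P2) at depth $j$, we have $\mathcal E_i=0$ if $t\ge\alpha_{i+1}$ and
$D(\alpha_{i+1})\le c_j$. This proves (P2) at depth $j+1$.

The key point is that \emph{at most one of the terms $w_i\mathcal E_i$ is non-zero.}
Indeed, if $w_i\mathcal E_i\ne0$, then $t>\alpha_i$ and
$D(\alpha_i)<2c_{j+1}=c_j$, so that $\mathcal E_l=0$ for all $l<i$. Each term
$w_i\mathcal E_i$ satisfies (P1), and a comparison of two paths involves at most two
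of them. Hence $\sum_iw_i\mathcal E_i$ satisfies (P1). So does
$\sum_iw_i\one_{t\ge\alpha_{i+1}}Q$, which has $M_j$ terms with
$\|Q\|_{(p+1)}\le C\eta/M_j$. This completes the induction.

\emph{Step 3: the functional.}
Let $D_i$ be the function $D$ for stage $i$, and let $\Psi^i$ be the sum of the
functions attached to the two blocks of that stage. Set
\[
\Phi=\sum_i\chi_{k+1}(D_i(s_i))\Psi^i,\qquad
F(t,X)=\zeta(X(t))\,\Phi(t,X)(X(t)),
\]
where $\zeta\in C_c^\infty(-1,1)$ equals $1$ near $[-\frac12,\frac12]$. By (P2),
$\Psi^l=0$ if $t\ge s_{l+1}$ and $D_l(s_{l+1})\le c_k$. For $l<i$ we have
$D_l(s_{l+1})\le D_i(s_i)$, because $\eta_l\ge\eta_i$. So again at most one term of
$\Phi$ is non-zero, and $\Phi$ satisfies (P1) with $\eta=\eta_1$.

By (P3), $\Phi(t,X)$ depends only on the restriction of $X$ to $[0,t)$. Hence
$\nv^jF(t,X)=(\zeta\Phi(t,X))^{(j)}(X(t))$. By (P1), these derivatives are bounded
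and globally Lipschitz in the supremum norm for $j\le p$. When the path is frozen
at time $t$, every term added later vanishes near $X(t)$, again by (P3). So all
$\nv^jF$ are constant under horizontal extension.

\emph{Step 4: the remainder.}
Along $x$ all the $D_i$ vanish. With $t_i=s_i+2\tau_k(\eta_i)$, and the parameters of
stage $i$, we have
\begin{equation}\label{eq:values}
\Phi(s_i,x)=0,\qquad\Phi(s_i+\tau_k,x)=\Phi(t_i,x)=P_k .
\end{equation}
Take $k=\min\{n,m\}$. Since $x(t_i)=-r_k$, the description of $P_k$ as an average gives
\[
|R^\ell_{s_i,t_i}(x)|=|P_k^{(\ell)}(-r_k)|\ge\frac{\eta_i\,r_k^{\,n-k}}{(n-k)!}
\asymp r_k^{(1-\gamma)^{-k}+n-k}=r_k^{\,q_n}.
\]
Also $\rho_i\asymp r_k\asymp(t_i-s_i)^\gamma$. For the last assertion, run each stage
faster by a suitable constant factor. Steps 2 and 3 use only the order of the
times, and neither $\rho_i$ nor the remainder changes.
\end{proof}

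\subsection{Rough integration and classical controlled regularity}

Let $\mathbf X$ be a weakly geometric $\gamma$-H\"older rough path over $X$, extended
to all levels \cite{Ly}. Thus Chen's relation holds,
$|\mathbf X^j_{s,t}|\lesssim|t-s|^{j\gamma}$, and
$\operatorname{Sym}\mathbf X^j_{s,t}=X_{s,t}^{\otimes j}/j!$. For $F\in\Lip^p$ with
values in $\operatorname{Lin}(\R^d,E)$, put
\[
\Xi_{s,t}=\sum_{j=0}^p\nv^jF(s,X)[\mathbf X^{j+1}_{s,t}],
\]
where the last tensor variable is that of the one-form. The rough integral
$\int F\,d\mathbf X$ is the limit of $\sum\Xi_{u,v}$ along partitions whose mesh tends
to $0$. Terms with $(j+1)\gamma>1$ do not affect this limit.

\begin{corollary}[Threshold for rough integration]\label{cor:integration}
If $\gamma>(1-\gamma)^{p+1}$, the rough integral exists for every such $F$ and
$\mathbf X$. If $\gamma<(1-\gamma)^{p+1}$, there are $F$ and $\mathbf X$, with $d=1$,
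for which it does not exist.
\end{corollary}

\begin{proof}
Chen's relation and the symmetry of the vertical derivatives give
\[
\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=-\sum_{\ell=0}^pR^\ell_{s,u}[\mathbf X^{\ell+1}_{u,t}].
\]
Since $q_{p-\ell}+\ell\ge q_p$, Theorem~\ref{thm:taylor} bounds this by
$C|t-s|^\theta$ for every $\theta<\min\{1+\gamma,\gamma(q_p+1)\}$. In the first case
we may take $\theta>1$, and the sewing lemma \cite[Lemma 4.2]{FH} shows that the
sums converge.

In the second case use the preceding construction with $k=p$, and
$\mathbf X^j_{s,t}=x_{s,t}^j/j!$. Here $P_p=\eta$ is constant, and
$\eta r_p\asymp\tau_p^{\gamma(q_p+1)}$ with $\gamma(q_p+1)<1$. We may therefore
arrange the stages in groups, where group $\nu$ consists of $J$ stages with the same
small $\eta$, has total duration at most $2^{-\nu-1}T$, and satisfies
$J\eta r_p\ge1$. Consider a partition having all the intervals $[s_i,t_i]$ of group
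$\nu$ among its cells. By \eqref{eq:values}, adding the point $s_i+\tau_p$ changes
the sum by $-\eta r_p$. Adding all these points changes it by at least $1$ in
absolute value. The mesh can be made arbitrarily small by taking $\nu$ large, so
the sums do not converge.
\end{proof}

Let $\gamma\le\frac12$ and $N=\lfloor1/\gamma\rfloor$. The hierarchy
$(\nv^jF(\cdot,X))_{j<N}$ is a controlled path in the classical sense if, for each
$\ell<N$, the remainder at level $\ell$ formed with the coefficients of index less
than $N$ is $O(|t-s|^{(N-\ell)\gamma})$.

\begin{corollary}[Classical controlled regularity]\label{cor:classical}
Let $p\ge N-1$ and $(\gamma,p)\ne(\frac12,1)$. This hierarchy is a controlled path in
the classical sense for all $F\in\Lip^p$ and all $X\in C^\gamma$ if and only if
$N(1-\gamma)^p\le1$.
\end{corollary}

\begin{proof}
The condition is equivalent to $q_p\ge N$. This is clear from \eqref{eq:q2} if
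$p\le m$, and for $p>m$ we have $(1-\gamma)^{-p}\ge q_p\ge1/\gamma\ge N$. The
truncated remainder differs from $R^\ell$ by $O(|t-s|^{(N-\ell)\gamma})$. Necessity
therefore follows from Proposition~\ref{prop:optimal} with $\ell=0$.

Conversely, if $q_p\ge N$, then $q_{p-\ell}\ge N-\ell$ and Theorem~\ref{thm:taylor}
applies. A logarithm occurs only when $q_{p-\ell}\ge1/\gamma$, and matters only when
$q_{p-\ell}=N-\ell$. This forces $\ell=0$, $\gamma=1/N$ and $(1-\gamma)^p=\gamma$.
Then $(N-1)^p=N^{p-1}$, so $N=2$ and $p=1$.
\end{proof}

For $p=2$ the condition holds throughout $(\frac13,\frac12]$. This gives the
conclusion of \cite{GL} for H\"older controls without horizontal derivatives. The
corollary also shows that one derivative is not enough when $\frac13<\gamma<\frac12$.

\section{From compatible families to regular functionals}\label{sec:converse}

\subsection{The representation theorem}

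For $(t,X)\in W$ with $t<T$, and $v\in\R^d$, let $X^{t,\eps,v}$ be the path which
agrees with $X$ on $[0,t]$ and then moves affinely by $\eps v$ during
$[t,t+\eps^2]$.

\begin{theorem}[Representation theorem]\label{thm:rep}
Let $G=(G_0,\dots,G_p)$ be a $\gamma$-compatible family on $W$, where $\gamma\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item For $t<T$ the family is determined by $G_0$, through
\begin{equation}\label{eq:ramp}
G_{\ell+1}(t,X)[v]=\lim_{\eps\downarrow0}
\frac{G_\ell(t+\eps^2,X^{t,\eps,v})-G_\ell(t,X)}{\eps},\qquad\ell<p .
\end{equation}
\item Assume either that $\gamma\le\frac12$, or that the $G_j$ are left-continuous on
$W$. Then there is a non-anticipative functional $F$ on $\Lambda$ such that
\[
G_j(t,X)=\nv^jF(t,X),\qquad 0\le j\le p,\quad(t,X)\in W,\quad0<t<T .
\]
In particular these coefficients are symmetric.
\item If the $G_j$ have modulus $\varpi$, then $G$ is the trace of a functional
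$F\in\mathcal C^{p,\varpi}$, which can be chosen to depend linearly on $G$.
\end{enumerate}
\end{theorem}

\begin{remark}
If the $G_j$ are given on $\Lambda$ and are strongly left-continuous, one may take
$F=G_0$ in (ii). This is \cite[Theorem 4.1]{AC26}. In general the values of $G_0$
on discontinuous paths have to be changed. For instance, with $d=p=1$, the pair
\[
G_0=X(t)+\sup_{0<u\le t}|X(u)-X(u-)|,\qquad G_1=1
\]
is compatible and Lipschitz on $\Lambda$, but $G_0$ is not vertically differentiable
at any continuous path.

For an example outside the scope of \cite[Theorem 4.1]{AC26}, let
$M=\max_{u\le t}X(u)$, $G_0=MX(t)-M^2/2$ and $G_1=M$. This family has modulus
$\varpi(r)=r$ and satisfies $|R^0_{s,t}|\le\rho_{s,t}^2$. A narrow spike just before
time $t$ shows that it has no strongly left-continuous extension.
\end{remark}

\subsection{Rigidity and symmetry without continuity}

Compatibility contains no estimate for $G_p$. Nevertheless it forces $G_p$ to vary
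little along small H\"older continuations.

\begin{lemma}\label{lem:auto}
Let $G$ be $\gamma$-compatible, let $(s,X)\in W$ with $s<T$, and let $\kappa>0$. For
all sufficiently small $r>0$ the following holds. If $Y$ is continuous, $Y_s=X_s$,
$0<t-s\le r^2$ and $\rho_{s,t}(Y)\le r$, then
\[
|G_j(t,Y)-G_j(s,X)|\le\kappa,\qquad0\le j\le p .
\]
\end{lemma}

\begin{proof}
For $j<p$ this follows from \eqref{eq:compatible}. For $j=p$, put $t'=2t-s$ and let
$|h|=r$. Let $Z$ agree with $Y$ up to time $t$ and move affinely by $h$ during
$[t,t']$. Then $\rho_{s,t'}(Z)\le4r$, and
\[
\bigl(G_p(t,Y)-G_p(s,X)\bigr)[h]
=R^{p-1}_{s,t'}(Z)-R^{p-1}_{s,t}(Z)-R^{p-1}_{t,t'}(Z).
\]
Hence $|G_p(t,Y)-G_p(s,X)|\le Cr+3\omega(4r)/r$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}, parts (i) and (ii)]
On the ramp we have $\rho_{t,t+\eps^2}=\eps|v|$, so \eqref{eq:compatible} gives (i).

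For (ii), we first show that $G_{\ell+2}$ is symmetric in its last two variables,
for $\ell\le p-2$ and at all times in $(0,T)$. Let $A$ be the value of $G_{\ell+2}$
at the stopped path under consideration. Fix two distinct basis vectors $e_a,e_b$,
identify their plane with $\mathbb C$, and put
\[
\mathfrak a=(A[e_a])[e_b]-(A[e_b])[e_a].
\]
If $Y$ describes a closed Lipschitz loop parallel to this plane on $[s,s']$, with
signed area $\mathcal A$, then
\begin{equation}\label{eq:area}
\int_s^{s'}(A[Y_{s,u}])[dY(u)]=-\int_s^{s'}(A[dY(u)])[Y_{s,u}]=\mathcal A\,\mathfrak a .
\end{equation}
We must show that $\mathfrak a=0$.

\emph{Case 1: $\gamma\le\frac12$.}
We may take $\gamma=\frac12$. Let $A=G_{\ell+2}(s,X)$. For $K\ge1$ consider the loop
\[
w(\theta)=c\sum_{k=1}^K2^{-k/2}\bigl(e^{2\pi i2^k\theta}-1\bigr),\qquad0\le\theta\le1 .
\]
The absolute constant $c>0$ is chosen so that $\|w\|_{1/2}\le1$ and
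$\|w\|_1\le2^{K/2}$ for all $K$. The area of this loop is $\pi c^2K$.

Fix $\kappa>0$, and then a small $r>0$ which does not depend on $K$. Continue $X_s$ by
$Y(s+\theta r^2)=X(s)+rw(\theta)$. On a dyadic subinterval $[u,v]$ of $[s,s+r^2]$ of
length $2^{-k}r^2$ we have
\[
\rho_{u,v}(Y)\le r_k:=r\min\{2^{-k/2},2^{K/2-k}\}.
\]
By Lemma~\ref{lem:auto}, each $G_j(u,Y)$ stays within $\kappa$ of $G_j(s,X)$. Write
$B_u=G_{\ell+1}(u,Y)$. If $r$ is small enough, \eqref{eq:compatible} at level $\ell+1$
gives
\begin{equation}\label{eq:B}
|B_v-B_u-A[Y_{u,v}]|\le2\kappa r_k+C2^{-k}r^2 .
\end{equation}
Define
\[
Z_{u,v}=G_\ell(v,Y)-G_\ell(u,Y)-B_u[Y_{u,v}]-\int_u^v(A[Y_{u,z}])[dY(z)].
\]
For $u<z<v$ we have
\[
Z_{u,v}-Z_{u,z}-Z_{z,v}=\bigl(B_z-B_u-A[Y_{u,z}]\bigr)[Y_{z,v}].
\]
By \eqref{eq:compatible} at level $\ell$, the sum of $|Z_{u,v}|$ over the intervals
of generation $k$ is at most $Cr^2+C2^k(\omega(r_k)+r_k^2)$. This tends to $Cr^2$ as
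$k\to\infty$, since $2^kr_k$ is bounded. Repeated bisection and \eqref{eq:B} now give
\[
|Z_{s,s+r^2}|\le Cr^2+\sum_{k\ge1}2^{k-1}\bigl(2\kappa r_k+C2^{-k}r^2\bigr)r_k
\le\kappa r^2(K+1)+Cr^2 .
\]
On the other hand, the loop is closed, so \eqref{eq:compatible} gives
$|G_\ell(s+r^2,Y)-G_\ell(s,X)|\le Cr^2+\omega(r)$. With \eqref{eq:area} we obtain
\[
\pi c^2Kr^2|\mathfrak a|\le\kappa r^2(K+1)+Cr^2+\omega(r),
\]
where $C$ does not depend on $K$. Letting $K\to\infty$ yields
$\pi c^2|\mathfrak a|\le\kappa$. As $\kappa$ is arbitrary, $\mathfrak a=0$.

\emph{Case 2: the $G_j$ are left-continuous.}
Let $A=G_{\ell+2}(t,X)$, $s=t-2/n$ and $s'=t-1/n$. Let $Y$ agree with $X$ up to time
$s$, and then run $n$ times around a circle of radius $n^{-1/2}$ during $[s,s']$, at
constant speed. The area is $\pi$, and $\int_s^{s'}|Y_{s,u}|\,|dY(u)|\le4\pi$. The maps
$u\mapsto G_j(u,Y)$ are left-continuous by assumption and right-continuous by
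Lemma~\ref{lem:auto}. So \eqref{eq:integral} holds on every subinterval of $[s,s']$.
Using it at levels $\ell$ and $\ell+1$ and integrating by parts, we find
\[
G_\ell(s',Y)-G_\ell(s,Y)=-\int_s^{s'}\bigl(G_{\ell+2}(u,Y)[dY(u)]\bigr)[Y_{s,u}]+O(1/n).
\]
As $n\to\infty$, the points $(u,Y_u)$, $s\le u\le s'$, converge to $(t,X_t)$ from the
left, uniformly in $u$. The left-hand side tends to $0$, and by \eqref{eq:area} the
right-hand side tends to $\pi\mathfrak a$. Hence $\mathfrak a=0$.

\emph{Conclusion.}
If $G_j$ is symmetric at all times in $(0,T)$, then \eqref{eq:ramp} shows that
$G_{j+1}$ is symmetric in its first $j$ variables. It is also symmetric in the last
two, hence in all of them. By induction all the $G_j$ are symmetric.

Let $0<t<T$. If $X$ is continuous on $[0,t)$, let $X_{t-}$ be its continuous extension
to time $t$, and put
\[
F(t,X)=\sum_{j=0}^p\frac1{j!}\,G_j(t,X_{t-})\bigl[(X(t)-X(t-))^{\otimes j}\bigr].
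\]
Put $F=0$ in all other cases. By symmetry, $\nv^jF=G_j$ at continuous paths.
\end{proof}

This last functional has no regularity in general, so the content of (ii) lies in
the symmetry. The bound $\gamma\le\frac12$ is exactly what is needed for it.

\begin{proposition}\label{prop:young}
Let $\frac12<\gamma\le1$ and $d,p\ge2$. There is a $\gamma$-compatible family for which
$G_2$ is nowhere symmetric, and so is nowhere a second vertical derivative.
\end{proposition}

\begin{proof}
For elements of $W$, write $(s,X)\sim(t,Y)$ if there is $r\le s\wedge t$ such that
$X_r=Y_r$, $X$ is $\gamma$-H\"older on $[r,s]$, and $Y$ is $\gamma$-H\"older on $[r,t]$.
This is an equivalence relation. Using the axiom of choice, select a representative
$(s,X)$ in each class, and for $(t,Y)$ in that class set
\[
G_0(t,Y)=\int_r^tY^1\,dY^2-\int_r^sX^1\,dX^2 .
\]
These are Young integrals, and the result does not depend on $r$. Put
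$G_1(t,Y)[v]=Y^1(t)v^2$, $G_2(v,h)=h^1v^2$, and $G_j=0$ for $j>2$. On any interval
$[u,u']$ where $Y$ is $\gamma$-H\"older, the increment of $G_0$ is
$\int_u^{u'}Y^1\,dY^2$. Young's inequality \cite{Yo} gives
$|R^0_{u,u'}|\le C\rho_{u,u'}^2$, and the other remainders vanish.
\end{proof}

\subsection{Extension with the same modulus of continuity}

We now prove part (iii). A functional describes, at each time, a function of the
current position $y$. Horizontal regularity means that the jet of this function
\emph{at the current position} changes only slowly. Away from that position we are
free to change the function. We therefore follow the Taylor polynomial of $G$ along
a filtered path, and postpone each change of this polynomial near the current
position until the path has moved away or enough time has passed.

\begin{proof}[Proof of Theorem~\ref{thm:rep}, part (iii)]
By part (ii) and continuity, the $G_j$ are symmetric on all of $W$. By
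Lemma~\ref{lem:integral}(a) they satisfy \eqref{eq:integral}.

Let $h=T/N$ with $N\in\mathbb N$, and $t_i=ih$. In the estimates below, all paths and
all points $y$ are bounded by $L$. Constants may depend on $L$ but not on $h$. The
construction itself does not depend on $L$. The letter $\alpha$ denotes a
multi-index with $|\alpha|\le p$.

\emph{Step 1: a filtered path.}
For a c\`adl\`ag path $X$ put
\[
x_i=X(t_i),\qquad\eps_0=h,\qquad\eps_i=h+\max_{1\le j\le i}|x_j-x_{j-1}| .
\]
Define $y_0=x_0$ and, coordinate by coordinate,
\[
y_i^a=\operatorname{median}\bigl(x_i^a-3\eps_i,\ y_{i-1}^a,\ x_i^a+3\eps_i\bigr).
\]
Let $Y$ be the polygonal path through the points $(t_i,y_i)$. It has three properties.
\begin{enumerate}[label=(Y\arabic*)]
\item We have $|y_i|\le L$, $|y_i-x_i|\le3\eps_i$ and $|y_i-y_{i-1}|\le|x_i-x_{i-1}|$.
This follows by induction, as $\eps_i$ is non-decreasing.
\item If $X'$ is another path and $\max_{j\le i}|x_j-x_j'|\le\eta$, then
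$|\eps_j-\eps_j'|\le2\eta$ and $|y_j-y_j'|\le7\eta$ for $j\le i$. Indeed, the median is
$1$-Lipschitz for the maximum norm.
\item If $x_{j_0},\dots,x_i$ have diameter at most $4\eps_{j_0}$, where $j_0\ge1$, then
each coordinate of $Y$ is monotone on $[t_{j_0-1},t_i]$. Indeed, an upward move at step
$j$ gives $y_j^a=x_j^a-3\eps_j$, and a downward move at step $l$ gives
$y_l^a=x_l^a+3\eps_l$. Two successive moves in opposite directions would force
$|x_j^a-x_l^a|>6\eps_{j_0}$.
\end{enumerate}

\emph{Step 2: the approximate extension.}
Put $g(u)=G_p(u,Y)$, which is continuous in $u$, and define
\[
P_i(y)=\sum_{j=0}^p\frac1{j!}\,G_j(t_i,Y)[(y-y_i)^{\otimes j}],\qquad
S_i(y)=\frac1{p!}\int_{t_{i-1}}^{t_i}dg(u)\bigl[(y-Y(u))^{\otimes p}\bigr].
\]
The integral is a Riemann--Stieltjes integral, with an integrand of bounded variation.
For $\ell<p$, \eqref{eq:integral} says that $dG_\ell=G_{\ell+1}[dY]+H_\ell\,du$ along
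$Y$, with $|H_\ell|\le C$. Apply the product rule to
$\sum_jG_j(u,Y)[(y-Y(u))^{\otimes j}]/j!$. The terms in $dY$ cancel by symmetry,
and we obtain
\begin{equation}\label{eq:PS}
P_i(y)-P_{i-1}(y)-S_i(y)=\sum_{\ell<p}\frac1{\ell!}\int_{t_{i-1}}^{t_i}
H_\ell(u)\bigl[(y-Y(u))^{\otimes\ell}\bigr]\,du .
\end{equation}
All derivatives in $y$ of this expression are $O(h)$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let
$\overline x_{j,i}$ and $\underline x_{j,i}$ be the coordinatewise maximum and minimum of
$x_j,\dots,x_i$. For $1\le j\le i$ and $\tau\in[t_{i-1},t_i]$ put
\[
w^\tau_{j,i}(y)=\chi\Bigl(\frac{\tau-t_j}{\eps_j}\Bigr)\prod_{a=1}^d
\chi\Bigl(\frac{\overline x^a_{j,i}-y^a}{\eps_j}\Bigr)
\chi\Bigl(\frac{y^a-\underline x^a_{j,i}}{\eps_j}\Bigr),
\qquad Q_i^\tau=\sum_{j=1}^iw^\tau_{j,i}S_j .
\]
Set $Q_0=0$, $Q_i=Q_i^{t_i}$ and
\[
f_i=P_i-Q_i .
\]
This is a smooth function of $y$ which depends only on $x_0,\dots,x_i$. For
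$t\in(t_i,t_{i+1}]$, the approximate extension is $f_i(X(t))$.

\emph{Step 3: size of the correction.}
Fix $i$ and $y$. Call $j\in\{1,\dots,i\}$ \emph{active} if
\[
t_i-t_j\le3\eps_j\qquad\text{and}\qquad|x_l-y|\le2\eps_j\quad\text{for }j\le l\le i .
\]
If $j$ is not active, then $w^\tau_{j,i}$ vanishes near $y$ for every $\tau$; here we use
$h\le\eps_j$. The active indices, if there are any, form a set $\{j_0,\dots,i\}$. Put
$\eps=\eps_{j_0}$ and $I=[t_{j_0-1},t_i]$.

The points $x_{j_0},\dots,x_i$ have diameter at most $4\eps$. Hence
$\eps\le\eps_j\le5\eps$ for all active $j$, so that only one scale is present. By (Y1)
and (Y3), the coordinates of $Y$ are monotone on $I$, and
\begin{equation}\label{eq:window}
|I|+\sup_I|Y-y|+\Var(Y;I)\le C\eps .
\end{equation}
For $u\in(t_{j-1},t_j]$ let
\[
z(u)=\bigl(\eps_j,\ \tau-t_j,\ \overline x_{j,i}-y,\ y-\underline x_{j,i},\ y-Y(u)\bigr).
\]
Then
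\[
\partial^\alpha Q_i^\tau(y)=\int_Idg(u)[V(u)],\qquad V(u)=\Theta_\alpha(z(u)),
\]
where $\Theta_\alpha$ is a fixed smooth tensor-valued function on $\{z_1>0\}$, homogeneous
of degree $p-|\alpha|$. On $I$ every coordinate of $z$ is monotone, $|z|\le C\eps$ and
$z_1\ge\eps$. Therefore
\begin{equation}\label{eq:V}
\sup_I|V|+\Var(V;I)\le C\eps^{p-|\alpha|}.
\end{equation}
Integration by parts gives, for any continuous $\varphi:I\to E_p$,
\begin{equation}\label{eq:parts}
\Bigl|\int_Id\varphi[V]\Bigr|\le C\,\osc_I\varphi\,\Bigl(\sup_I|V|+\Var(V;I)\Bigr).
\end{equation}
By \eqref{eq:window}, $\osc_Ig\le C\varpi(\eps)$. The same reasoning applies after
differentiating in $\tau$, which lowers the degree of homogeneity by one. Since
$\eps\asymp\eps_i$, we conclude that
\begin{equation}\label{eq:size}
|\partial^\alpha Q_i^\tau(y)|\le C\varpi(\eps_i)\,\eps_i^{\,p-|\alpha|},\qquad
|\partial_\tau\partial^\alpha Q_i^\tau(y)|\le C\varpi(\eps_i)\,\eps_i^{\,p-|\alpha|-1}.
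\end{equation}
These bounds are trivial when no index is active.

\emph{Step 4: dependence on the path.}
Let $\max_{j\le i}|x_j-x'_j|\le\eta$ and $|y-y'|\le\eta$, with $\eta>0$. Primes refer to
the objects built from $X'$ and $y'$. We claim that
\begin{equation}\label{eq:space}
|\partial^\alpha f_i(y)-\partial^\alpha f_i'(y')|\le C\varpi(\eta).
\end{equation}
For $P_i$ this follows from (Y2) and the modulus of $G$. For $Q_i$, note that the two
active sets are nested. We may assume that the unprimed one is the larger and is not
empty. Let $\eps$ and $I$ be as in Step 3.

If $\eta\ge\eps/4$, then $\eps_i,\eps_i'\le22\eta$, and \eqref{eq:size} suffices, because
$\eps_i,\eps_i'\le T+2L$.

Suppose that $\eta<\eps/4$. Both corrections are integrals over $I$. On $I$ we have
$|z-z'|\le C\eta$ and $z_1'\ge\eps/2$, so
\[
\sup_I|V-V'|\le C\eta/\eps,\qquad\sup_I|g-g'|\le C\varpi(\eta).
\]
By \eqref{eq:V}, both $V$ and $V'$ have supremum and variation at most $C$ on $I$; note
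that $V'$ vanishes outside its own active interval. By \eqref{eq:window}, we can cut $I$
into at most $C\eps/\eta$ intervals on each of which the length plus the variation of
$Y$ is at most $\eta$. The polygonal interpolation $\tilde g$ of $g$ on this subdivision
satisfies
\[
\sup_I|g-\tilde g|\le C\varpi(\eta),\qquad\Var(\tilde g;I)\le C\varpi(\eta)\,\eps/\eta .
\]
Now write
\[
\int_Idg[V]-\int_Idg'[V']
=\int_Id(g-\tilde g)[V]+\int_Id(\tilde g-g')[V']+\int_Id\tilde g[V-V'] .
\]
The first two terms are $O(\varpi(\eta))$ by \eqref{eq:parts}. The third is at most
$C\Var(\tilde g;I)\sup_I|V-V'|=O(\varpi(\eta))$. This proves \eqref{eq:space}.

\emph{Step 5: dependence on time.}
Let $j<i$. Near $y=x_i$, the spatial factors of $w_{j,i}$ and $w_{j,i-1}$ agree. Indeed,
if $\overline x^a_{j,i}\ne\overline x^a_{j,i-1}$, then
$\overline x^a_{j,i-1}<\overline x^a_{j,i}=x_i^a$, and both of the corresponding factors
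equal $1$ near $x_i$. The same holds for the minima. Also $w_{i,i}^{t_{i-1}}=1$ near $x_i$.
Hence $Q_i^{t_{i-1}}=Q_{i-1}+S_i$ near $x_i$, and there
\[
f_i-f_{i-1}=(P_i-P_{i-1}-S_i)-\int_{t_{i-1}}^{t_i}\partial_\tau Q_i^\tau\,d\tau .
\]
By \eqref{eq:PS} and \eqref{eq:size},
\begin{equation}\label{eq:onestep}
|\partial^\alpha(f_i-f_{i-1})(x_i)|
\le Ch\bigl(1+\varpi(\eps_i)\,\eps_i^{\,p-|\alpha|-1}\bigr).
\end{equation}

Now let $X$ be stopped at $t\in(t_i,t_{i+1}]$, let $l>i$, and put $\Delta=t_l-t_i$. For
$i<j\le l$ we have $x_j=X(t)$, $y_j=y_{i+1}$ and $\eps_j=\bar\eps:=\eps_{i+1}$. We claim that
\begin{equation}\label{eq:time}
|\partial^\alpha(f_l-f_i)(X(t))|\le
\begin{cases}C\Delta,&|\alpha|<p,\\ C\varpi(\Delta),&|\alpha|=p.\end{cases}
\end{equation}
The first case follows by summing \eqref{eq:onestep}. So does the second when
$\Delta\le\bar\eps$, because then $\Delta\varpi(\bar\eps)/\bar\eps\le\varpi(\Delta)$. If
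$\Delta>\bar\eps$, we use instead \eqref{eq:size}, which gives
$D^pf_j=g(t_j)+O(\varpi(\bar\eps))$ for $j=i,l$. Together with
$|g(t_l)-g(t_i)|\le C\varpi(\Delta+\bar\eps)$, this proves \eqref{eq:time}.

\emph{Step 6: the limit.}
For $(t,X)\in\Lambda$ with $t\in(t_i,t_{i+1}]$, write $f^N_{t,X}=f_i$. By \eqref{eq:size}
and \eqref{eq:space}, these functions and their derivatives up to order $p$ are bounded
and equicontinuous on compact sets, uniformly in $N$. So they form a relatively compact
subset of $C^p_{\mathrm{loc}}(\R^d;E)$. Fix once and for all a free ultrafilter on
$\mathbb N$. Let $f_{t,X}$ be the limit of $f^N_{t,X}$ along it, and set
\[
F(t,X)=f_{t,X}(X(t)).
\]
This is linear in $G$. The function $f_{t,X}$ depends only on the restriction of $X$ to
$[0,t)$. Hence $F$ is $p$ times vertically differentiable, with
$\nv^jF(t,X)=D^jf_{t,X}(X(t))$.

Estimates \eqref{eq:space} and \eqref{eq:time} pass to the limit. For a horizontal
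extension from $t$ to $t'$ we use \eqref{eq:time} with $\Delta\le t'-t+h$. Thus
$F\in\mathcal C^{p,\varpi}$.

Finally, let $X$ be continuous. As $N\to\infty$ we have $\eps_i\to0$, and by (Y1)
$(t_i,Y_{t_i})\to(t,X_t)$ for $d_\infty$. By \eqref{eq:size}, $Q_i\to0$ in
$C^p_{\mathrm{loc}}$. Therefore $\nv^jF(t,X)=\lim D^jP_i(X(t))=G_j(t,X)$, so the trace of
$F$ is $G$.
\end{proof}

\subsection{The exact correspondence}

\begin{corollary}\label{cor:equiv}
A family on $W$ is the trace of a functional in $\mathcal C^{p,\varpi}$ if and only if it
has modulus $\varpi$ and is $1$-compatible. For a family which is Lipschitz on each
$W(L)$, the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item it is $\gamma$-compatible for some $\gamma\in(0,1]$;
\item it is the trace of a functional in $\Lip^p$;
\item it satisfies the estimates of Theorem~\ref{thm:taylor} for every $\gamma\in(0,1)$;
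\item it is $\gamma$-compatible for every $\gamma\in(0,1]$.
\end{enumerate}
The exponents in (c) cannot be increased.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:integral}(b) and
Theorem~\ref{thm:rep}(iii). The latter also shows that (a) implies (b).
Theorem~\ref{thm:taylor} shows that (b) implies (c). Since $q_n>1$ for $n\ge1$, (c) implies
(d), which contains (a). The last assertion is Proposition~\ref{prop:optimal}.
\end{proof}

\section{Discussion}\label{sec:discussion}

For Lipschitz families, the direct and converse results now describe the same class.
An $o(\rho)$ remainder along Lipschitz controls already produces a regular functional
on c\`adl\`ag paths. It then improves automatically to the optimal power along H\"older
controls of every exponent.

Theorem~\ref{thm:rep}(ii) and Proposition~\ref{prop:young} show what compatibility alone
achieves. An antisymmetric part of a coefficient would make the family record the area
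of the control. For $\gamma\le\frac12$ this area is not bounded in terms of $\rho$, so the
antisymmetric part must vanish. For $\gamma>\frac12$ it is bounded, and a continuity
assumption is needed.

We have not settled the endpoint. For the critical values
$\gamma=(1-\gamma)^{m+1}$, the exponent in Theorem~\ref{thm:taylor} is optimal, but our
upper and lower bounds differ by a factor $\log(e/\rho)$ when $n>m$. For the same
reason, Corollary~\ref{cor:integration} leaves out the case $\gamma=(1-\gamma)^{p+1}$, and
Corollary~\ref{cor:classical} leaves out $(\gamma,p)=(\frac12,1)$. Also, the extension in
Theorem~\ref{thm:rep}(iii) is obtained by compactness. It would be useful to have an
explicit one.

\end{document}
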